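\documentclass{article}
\usepackage{amsmath,slashed}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\Nff}{\tilde N_{\!f}}
\newcommand{\MSbar}{\overline{\rm MS}}
\newcommand{\e}{\epsilon}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title{TWIST-$2$ GLUON OPERATOR DIMENSIONS AT $O(1/\Nf)$ FOR ALL POLARIZATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $\MSbar$ anomalous dimension of the twist-$2$ gluon operator with open transverse indices at $O(1/\Nf)$, to all loops. Its symmetric traceless part, gluon transversity, was previously known to two loops. We give it in closed form in both $n$ and $x$, with explicit $3$-, $4$- and $5$-loop terms. The antisymmetric part yields the helicity dimensions $\gamma_{gg}$ and $\gamma_{gq}$ separately. The trace reproduces known unpolarized results.
\end{abstract}

\section{Introduction}

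A basic task in multiloop QCD is to find the dimensions of the twist-$2$ operators as functions of the moment $n$, or equivalently the splitting functions of the momentum fraction $x$. There are three gluon operators, and they are known to very different accuracy. The unpolarized dimensions are available at three loops \cite{VMV} and, recently, at four \cite{four}, where the leading terms in the number of flavours $\Nf$ were obtained earlier \cite{Davies}. The helicity dimensions are available at three loops \cite{MVV}. The third operator, gluon transversity, measures linearly polarized gluons in targets of spin at least one \cite{JM}. To our knowledge its dimension has not been computed beyond two loops \cite{Vog,BR}.

The $1/\Nf$ expansion supplies information at every loop order. Using the critical point method \cite{VPH}, Gracey treated the quark operators \cite{Gq}. Bennett and Gracey then obtained the predominantly gluonic eigenvalue of the unpolarized \cite{BG1} and helicity \cite{BG2} mixing matrices. The unpolarized result is reviewed in \cite{G98}, together with the $C_2(G)$ part of the $3$-loop splitting function. That programme did not cover gluon transversity. Also, an eigenvalue fixes only a combination of the $C_2(R)$ terms of $\gamma_{gg}$ and $\gamma_{gq}$.

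Here we treat the three gluon operators in a single calculation. The transversity dimension is new from three loops onwards, and the separate helicity entries are new from four loops onwards. The unpolarized channel serves as a test. We work in $x$-space and cut the chain of quark bubbles, as has been done for non-singlet kernels and in renormalon studies \cite{chains}. The main further step is to evaluate the non-abelian quark triangle and box in a gauge aligned with the incoming gluon, where all the integrals reduce to Euler beta functions.

\section{Formalism}

\subsection{Operators and mixing}

Let $\Delta$ be a null vector and write $k^+=\Delta\cdot k$. In $d=4-2\e$ dimensions there are $m=2-2\e$ transverse directions, labelled $i,j,l$. We consider
\begin{equation}
{\cal O}^{ij}_g=G^{a\,+i}\,(iD^+)^{n-2}\,G^{a\,+j}.
\end{equation}
Its trace, antisymmetric part and symmetric traceless part define the channels $t=U,A,T$, with $n$ even, odd and even respectively. The first two mix with $\bar\psi\gamma^+(iD^+)^{n-1}\psi$ and $\bar\psi\gamma^+[\gamma^i,\gamma^j](iD^+)^{n-1}\psi$. Using the latter operator amounts to Larin's treatment of $\gamma^5$ \cite{Larin}. Channel $T$ has no quark partner.

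We set $a=\alpha_s/4\pi$, $C_R=C_2(R)$, $C_G=C_2(G)$, $\Nff=T(R)\Nf$ and
\[
b=\tfrac43\Nff,\qquad J=n(n+1),\qquad \bar x=1-x ,
\]
with the same bar notation for other fractions. The evolution equation is $d{\cal O}_g/d\ln\mu^2=P_{gq}{\cal O}_q+P_{gg}{\cal O}_g$, where $P(n)=\int_0^1dx\,x^{n-1}P(x)=-\gamma(n)$. As in \cite{G98}, $d_{l1}$ and $b_{l1}$ are the coefficients of $\Nff^{\,l-1}a^l$ in $\gamma_{gg}$ and $\gamma_{gq}$ for $l\geq2$. As $\Nf\to\infty$ at fixed $ba$, the surviving entries are $P_{gg}=-ba$ and $P_{qg}=r_t\,ba$, with
\begin{equation}
r_U=\frac{3(J+2)}{J(n+2)},\qquad r_A=\frac{3(n-1)}{J},\qquad r_T=0 .
\end{equation}

Quark bubbles divide a gluon propagator of virtuality $k^2=-\kappa$ by $h(\kappa)=1+\Pi(\kappa)$, where
\begin{equation}
\Pi(\kappa)=\frac{b\,a_0\,\kappa^{-\e}}{\e\,\Phi},\qquad
\Phi(\e)=\frac{\Gamma(4-2\e)}{6\,\Gamma(1+\e)\Gamma(1-\e)\Gamma^2(2-\e)} ,
\end{equation}
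and $a_0=g_0^2(4\pi)^{\e-2}/\Gamma(1-\e)$. At leading order the coupling at scale $\kappa$ obeys $da/d\ln\kappa=-a(\e-ba)$, and $\Omega\equiv a_0\kappa^{-\e}/a=\e/(\e-ba)$. Hence
\[
\hat h(\kappa')\equiv\frac{h(\kappa')}{\Omega}=1+\frac{ba}{\e}\left[\frac{(\kappa'/\kappa)^{-\e}}{\Phi}-1\right]
\]
is a power series in $a$ and $\e$. In such a series we may put $\e=ba$, the familiar step in bubble summation \cite{PP}. This gives the rules
\begin{equation}
\frac{a_0\kappa^{-\e}}{h(\kappa)}\to a\Phi,\qquad \frac{\e}{h(\kappa)}\to0,\qquad
\chi\equiv\frac{h(-s)}{h(\kappa)}\to\left(\frac{-s}{\kappa}\right)^{-\e}.
\label{rules}
\end{equation}

Take the matrix element of ${\cal O}_g$ in an on-shell parton $f=q,g$ of momentum $p$, with $p^+=1$. Work in the gauge $A^+=0$ and restrict the virtuality entering the operator to $\kappa<Q^2$. Including the leading order operator renormalization $\Omega(Q^2)$, the matrix element is
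\[
F_{gf}=\Omega\Big[\delta_{gf}+\int_0^{Q^2}\frac{d\kappa}{\kappa}K_{gf}\Big].
\]
Mass factorization \cite{CFP} states that $F=CZ$, where the row vector $C$ is finite as $\e\to0$, $Z-1$ consists of pure poles, and $dZ/d\ln Q^2=PZ$. At leading order in $1/\Nf$,
\[
C=(0,1),\qquad Z=\begin{pmatrix}1&r_t(1-\Omega)\\0&\Omega\end{pmatrix}.
\]

For an incoming quark, $K_{gq}=a_0\kappa^{-\e}M_t/h^2(\kappa)$. Here $M_t(\e)$ is the moment of $\bar x^{-\e}$ times the $d$-dimensional one-loop splitting function, given in (\ref{M}) below. The $\kappa$ integral is elementary and gives $F_{gq}=-aM_t/[(\e-ba)\hat h(Q^2)]$. Putting $\e=ba$ in $M_t/\hat h$ changes this by a finite amount and leaves pure poles, so the outcome is $Z_{gq}$. From $dZ_{gq}/d\ln Q^2=P_{gq}-baZ_{gq}$ we obtain
\begin{equation}
P_{gq}=a\frac{d}{da}\Big[a\,(\Phi M_t)_{\e=ba}\Big].
\label{Pgq}
\end{equation}

The column $(-r_t,1)$ is an eigenvector of the leading order $Z$ with eigenvalue $\Omega$. Contract $F=CZ$ with it, divide by $\Omega$ and differentiate. At $O(1/\Nf)$, up to terms independent of $n$,
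\[
K_{gg}-r_tK_{gq}=P_{gg}-r_tP_{gq}-a(\e-ba)\,\partial_a(C_{gg}-r_tC_{gq}).
\]
Both $\e K_{gq}$ and, as we shall see, $\e K_{gg}$ are power series in $a$ and $\e$. We may therefore multiply by $\e$ and put $\e=ba$. The last term drops out, and so does $K_{gq}$ by (\ref{rules}). Thus
\begin{equation}
P_{gg}(x)=(r_t\otimes P_{gq})(x)+K_{gg}(x)\big|_{\e=ba},\qquad x<1 .
\label{master}
\end{equation}

\subsection{Amplitudes}

Each dressed propagator costs $1/\Nf$ and each quark loop gains $\Nf$. So $K_{gg}$ is a one-loop quantity in the theory of dressed propagators and vertices. For $x<1$ it is cut through one gluon or one quark pair, of total momentum $q=p-k$. Set $\kappa=1$ and
\[
k^+=x,\qquad s=q^2=\bar z/z,\qquad w=x/z .
\]
Then $2p\cdot q=1/z$, and the transverse part of $k$ obeys $\bk^2=\bar w$.

The amplitudes are gauge invariant if the field $A^i$ in the operator is understood as the field transformed to $A^+=0$. We evaluate them in the gauge $p\cdot A=0$. Let $e_i$ be unit vectors orthogonal to $p$ and $\Delta$. The vectors $\hat e_i=e_i-2z\bk_i\,p$ are orthogonal to $p$ and $q$, and we give the incoming gluon the polarization $\hat e_j$. The linear term of the operator is the conserved source $\xi_i=e_i+\bk_i\Delta/x$. The spacelike propagator converts it to
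\begin{equation}
\tilde\xi_i=R_{il}\,\hat e_l+\frac{4z\bk_i}{w}\,p,\qquad R=1+\rho\,\hat\bk\hat\bk,\qquad\rho=\frac{2\bar w}{w},
\label{source}
\end{equation}
where $\hat\bk=\bk/|\bk|$. The numerator of the timelike propagator is $\hat e_l^\mu\hat e_l^\nu+4z\bar z\,p^\mu p^\nu$.

Let the pair have momenta $\ell_1+\ell_2=q$, with $y=p\cdot\ell_1/p\cdot q$ and $c=1-2y$. The momentum of the quark transverse to $p$ and $q$ satisfies $\bl^2=y\bar ys$. Write $\slashed{\hat e}_i=i\gamma_i$, $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$ and $[\Gamma]=\bar u(\ell_1)\slashed p\,\Gamma\,v(\ell_2)$. The spin sum of $[\Gamma][\Gamma']^*$ is $y\bar y\,{\rm tr}(\Gamma\Gamma'^\dagger)/2z^2$. By the Dirac equation the current ${\cal J}^\mu=\bar u\gamma^\mu v$ has components
\[
p\cdot{\cal J}=[1],\qquad \hat e_i\cdot{\cal J}=-\frac{z}{y\bar y}\,[c\,\bl_i+\bl_l\gamma_{li}] .
\]
The two quark exchange graphs enter through their sum and difference,
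\[
{\cal M}_\pm=\frac{\bar u\slashed{\hat e}_j(\slashed\ell_1-\slashed p)\slashed\xi v}{(\ell_1-p)^2}
\pm\frac{\bar u\slashed\xi(\slashed p-\slashed\ell_2)\slashed{\hat e}_jv}{(p-\ell_2)^2},
\]
which multiply half the colour anticommutator and commutator respectively. With $O=1-2\bar z\,\hat\bl\hat\bl$ they are
\begin{equation}
\begin{aligned}
\xi=\hat e_i:\quad&{\cal M}_+=\frac{z}{y\bar y}\,[c\,O_{ji}+O_{jl}\gamma_{li}],\\
&{\cal M}_-=\frac{z}{y\bar y}\,[\delta_{ji}-2\bar zc^2\hat\bl_j\hat\bl_i+c\,O_{jl}\gamma_{li}],\\
\xi=p:\quad&{\cal M}_+=\frac{2z\bl_j}{y\bar y}\,[1],\qquad {\cal M}_-=c\,{\cal M}_+ .
\end{aligned}
\label{amps}
\end{equation}
The pair phase space has weight $(y\bar y)^{-\e}$, so
\[
\langle y\bar y\rangle=\frac{m}{4(m+1)},\qquad\langle c^2\rangle=\frac1{m+1},\qquad
\Big\langle\frac1{y\bar y}\Big\rangle=\frac{4(m-1)}{m-2}.
\]
In particular $\langle|\hat e_i\cdot{\cal J}|^2\rangle=2sm/(m+1)$ for each $i$, which normalizes the phase space in terms of ${\rm Im}\,\Pi$.

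The tree three-gluon vertex is
\[
Y(\xi,e,e')=-2(e\cdot q)(\xi\cdot e')-e'\!\cdot(2p-q)\,(\xi\cdot e)+(e\cdot e')\,\xi\cdot(p+q).
\]
Transverse rotations allow only two components in our gauge, $Y(\hat e_i,\hat e_j,p)=Y(p,\hat e_j,\hat e_i)=-\delta_{ij}/2z$. The quark triangle multiplies them by form factors $W_1$ and $W_2$. Since $p^2=0$, the triangle reduces exactly to $\Pi(\kappa)$ and $\Pi(-s)$ with rational coefficients, which are fixed by its cuts.

The full tree amplitude is ${\cal M}_--2Y(\xi,\hat e_j,{\cal J})/s$, where the relative factor follows from its vanishing at $\xi=k$. For $\xi=\hat e_i$ and $\xi=p$ the second term is
\[
-4z\,\delta_{ij}[1]\qquad\mbox{and}\qquad-\hat e_j\cdot{\cal J}/\bar z .
\]
The phase space projections of ${\cal M}_-$ on the current are, from (\ref{amps}),
\[
4z\,\frac{m(m+1)-2\bar z}{m^2}\,\delta_{ij}[1]\qquad\mbox{and}\qquad-\frac{2}{m^2}\,\hat e_j\cdot{\cal J}.
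\]
The $s$-channel cut of the triangle is this projection times the cut of the bubble. The coefficient of $\Pi(-s)$ is therefore minus the ratio of the second pair of expressions to the first. Bose symmetry exchanges $W_1\leftrightarrow W_2$ and $z\leftrightarrow\bar z$, and so fixes the coefficient of $\Pi(\kappa)$. With $\lambda=1/m^2$,
\begin{equation}
\begin{gathered}
W_{1,2}=1+\alpha_{1,2}\,\Pi(\kappa)+\beta_{1,2}\,\Pi(-s),\\
\alpha_1=-2\lambda z,\quad\beta_1=\frac{m+1}{m}-2\lambda\bar z,\quad
\alpha_2=\frac{m+1}{m}-2\lambda z,\quad\beta_2=-2\lambda\bar z .
\end{gathered}
\end{equation}
As $s\to-\kappa$ these tend to $h(\kappa)$, as the Ward identity requires. Since $1-\alpha_{1,2}-\beta_{1,2}=2\e\lambda$, the rules (\ref{rules}) give $W_{1,2}/h(\kappa)\to\alpha_{1,2}+\beta_{1,2}\chi$.

The transformation to $A^+=0$ also has a quadratic term. For an emitted polarization $e'$ it adds
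\[
\delta_{ij}\,e'^+/\bar x+2z\bk_j\,\xi_i\cdot e'
\]
to $Y/k^2$. One checks that the sum vanishes for $e'=q$. The complete emission vertices for $e'=p$ and $e'=\hat e_l$ are then
\begin{equation}
\begin{aligned}
V^L_{ij}&=\frac{\delta_{ij}}{\bar x}+\rho\,\hat\bk_i\hat\bk_j+(\alpha_1+\beta_1\chi)\frac{R_{ij}}{2z},\\
V^l_{ij}&=-2z\left[\frac{\delta_{ij}\bk_l}{\bar x}+\bk_jR_{il}-(\alpha_2+\beta_2\chi)\frac{\bk_i\delta_{jl}}{x}\right].
\end{aligned}
\label{V}
\end{equation}

\subsection{Integration}

The measure $x\,dq^+ds\,d^m\bk/[2q^+(2\pi)^{m+1}]$, with $ds\,d\bk^2=\bar x\,ds\,d\kappa$, gives
\begin{multline}
K_{gg}=a\Phi\,x\int_x^1\frac{dz}{z^2}\,\bar w^{-\e}\bigg\{\frac{C_G}{\pi}\,{\rm Im}\left[-\frac{V^lV^l+4z\bar z\,V^LV^L}{s\chi}\right]\\
+\frac{\sin\pi\e}{\pi}\,s^{-\e}\,\frac{m+1}{2m}\Big\langle C_R|{\cal M}_+|^2+\frac{C_G}{4}\big(|{\cal M}_-|^2-|{\cal M}_+|^2\big)\Big\rangle\bigg\}.
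\label{K}
\end{multline}
The second line is the cut box, with ${\cal M}_\pm$ evaluated on $\tilde\xi_i$. The first line contains all other cuts, including the real gluon pole. Its products $VV$ carry no complex conjugation, and the imaginary part is taken at $s+i0$.

Being a discontinuity, the first line can be integrated on a contour that encircles $s=0$ without touching it. Before (\ref{rules}) is applied it is therefore a power series in $a$ and $\e$. The second line has at most the simple pole of $\langle1/y\bar y\rangle$. This shows that $\e K_{gg}$ is a power series and justifies using (\ref{rules}) under the integral.

The products in (\ref{K}) map the polarization tensor of the incoming gluon to the tensor carried by the operator. After averaging over directions, the map is a number in each channel. If $\hat{\bf n}$ is an averaged unit vector, the matrix $u+u'\hat{\bf n}\hat{\bf n}$ acting on both indices gives
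\[
\{u,u'\}\equiv u^2+\frac{2uu'}{m}+\tau_tu'^2,\qquad
(\tau_U,\tau_A,\tau_T)=\Big(\frac1m,\,0,\,\frac{2}{m(m+2)}\Big).
\]
The trace $\frac14{\rm tr}(\gamma_{li}\gamma^\dagger_{l'i'})$ gives $\sigma_t$, with $(\sigma_U,\sigma_A,\sigma_T)=(m-1,1,-1)$.

Now expand the first line of (\ref{K}) in $\chi=(-s)^{-\e}$. The terms of order $\chi^0$ have no discontinuity, because $\beta_2$ and $z\bar z$ vanish at $s=0$. We call the $\chi^{-1}$ terms $K^{(1)}$ and combine the $\chi^{+1}$ terms with the box in $K^{(2)}$.

For $K^{(1)}$ put $z=x+\bar x\theta$ and $X=\bar x/x$, so that $\rho=2X\theta$. Then
\begin{equation}
K^{(1)}=4a\Phi C_G\,x\bar x\,\frac{\sin\pi\e}{\pi}\int_0^1d\theta\,\Big(\frac{\bar\theta}{\theta}\Big)^{\e}\Big[\frac{\theta}{\bar\theta}\,Q_t+L_t\Big].
\end{equation}
Define $v=\alpha_2/x=(m+1)/(mx)-\lambda(2+\rho)$. Splitting the index $l$ in (\ref{V}) into parts along and across $\hat\bk$, we find
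\[
L_t=\{\bar x^{-1}-\lambda,\,(1-\lambda)\rho\},\qquad Q_t=\{\bar x^{-1},\,1+\rho-v\}+Q_t',
\]
\[
Q'_U=\frac{m-1}{m}(1+v^2),\qquad Q'_A=\frac{2v}{m},\qquad Q'_T=-\frac{2v}{m}-\tau_T(1-v)^2 .
\]
These are quadratic in $\rho$. The $\theta$ integral, including its sine prefactor, replaces $(1,\rho,\rho^2)$ by
\[
\begin{aligned}
&\tfrac12m\,\big(1,\ \tfrac12(m+2)X,\ \tfrac16(m+2)(m+4)X^2\big)&&\mbox{in }Q_t,\\
&\e\,\big(1,\ \tfrac12mX,\ \tfrac16m(m+2)X^2\big)&&\mbox{in }L_t .
\end{aligned}
\]
For example, with $v_0=2\e\lambda-(m+1)X/m$,
\begin{align*}
Q_T&\to\frac{m}{2\bar x^2}+\frac{v_0}{x\bar x}-1+\frac{m+2}{2}\Big(\frac{1+\lambda}{x}+\lambda X\Big)+\frac{(m+4)(1+2\lambda)}{6}X^2,\\
L_T&\to\e\big[(\bar x^{-1}-\lambda)^2+(\bar x^{-1}-\lambda)(1-\lambda)X+\tfrac13(1-\lambda)^2X^2\big],
\end{align*}
whose sum is $\bar x^{-2}+\e\lambda(2+\lambda)(1+X+X^2/3)$. In every channel the result has the form $K^{(1)}=4a\Phi C_G\,[x/\bar x+k_t(x)]$, where
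\begin{equation}
\begin{aligned}
k_T&=\e\,\frac{2m^2+1}{m^4}\,p(x),\qquad p(x)\equiv\frac{1-x^3}{3x},\\
k_A&=\Big(2-\e\,\frac{2m^2-1}{m^4}\Big)\bar x,\\
k_U&=\Big(m+\e\,\frac{1+2m+m^2-2m^3}{m^4}\Big)\bar x\\
&\qquad+\frac{6m^5+4m^4-11m^3+m^2+8m+4}{12m^4}\,\frac{\bar x^3}{x}.
\end{aligned}
\label{kt}
\end{equation}
The moments of $p(x)$, $\bar x$ and $\bar x^3/x$ are $1/(J-2)$, $1/J$ and $6/[J(J-2)]$.

For $K^{(2)}$, the squares of (\ref{amps}) with $\xi=\hat e_i$ are
\[
|{\cal M}_+|^2=\frac{2(c^2+\sigma_t)}{y\bar y}\{1,-2\bar z\},\qquad
|{\cal M}_-|^2=\frac{2}{y\bar y}\big(\{1,-2\bar zc^2\}+\sigma_tc^2\{1,-2\bar z\}\big).
\]
The $p$ component of (\ref{source}) and the $\beta_2^2$ term contribute only to the trace. The interference between the two components of (\ref{source}) averages to zero. Hence
\begin{multline}
K^{(2)}=a\Phi\,\frac{\sin\pi\e}{\pi}\int_x^1\frac{dz}{z}\,w\,\bar w^{-\e}s^{-\e}\Big[\{1,\rho\}\big(C_RD^R_t+C_GD^G_t\big)\\
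+\delta_{tU}\,\frac{16z\bar z\bar w}{m^4w^2}\big(4m^2(m+1)C_R-(m^3+1)C_G\big)\Big],
\end{multline}
with
\begin{align*}
D^R_t&=\frac{4(m+1)}{m}\Big[(1+\sigma_t)\frac{m-1}{m-2}-1\Big]\{1,-2\bar z\},\\
D^G_t&=\frac{m+1}{m}\Big[1-\sigma_t+\frac{4\sigma_t\bar z}{m}-4\tau_t\bar z^2\Big(\sigma_t+\frac1{m+1}\Big)\Big]-\beta_1^2 .
\end{align*}
The collinear pole at $m=2$ is absent in channel $T$, as it must be without mixing.

This is a Mellin convolution in $w$ and $z$. Put $N_t=J-2+m(m+2)\tau_t$, which equals $J+m$, $J-2$ and $J$ for $U$, $A$ and $T$. Then
\begin{equation}
\begin{aligned}
\int_0^1dw\,w^n\bar w^{-\e}\{1,\rho\}&=\frac{\Gamma(1-\e)\Gamma(n-1)}{\Gamma(n+2-\e)}\,N_t,\\
\int_0^1dz\,z^{n-1}s^{-\e}\{1,-2\bar z\}&=\frac{\Gamma(1-\e)\Gamma(n+\e)}{\Gamma(n+3)}\,N_t .
\end{aligned}
\label{mom}
\end{equation}
In the second integral a term $4\bar z^2$ gives $m(m+2)$ in place of $N_t$. The term $z\bar z\bar w/w^2$ gives $m^2(J+\e-\e^2)/4$ in place of $N_t^2$. Therefore $K^{(2)}(n)=a\Phi\,\e E\,Y_t/[J^2(J-2)]$, where
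\begin{equation}
E=J\,\frac{\Gamma(1-\e)\Gamma(n+\e)}{\Gamma(1+\e)\Gamma(n+2-\e)}
\end{equation}
and
\begin{equation}
\begin{aligned}
Y_T&=J\Big[C_G\Big(\frac{m^2-1}{m^2}J-\frac{2\e}{m^3}\Big)-C_R\frac{4(m+1)}{m}J\Big],\\
Y_A&=-N_A\Big[C_G\Big(\frac{(m+1)^2}{m^2}N_A+\frac{m+2}{m^3}\Big)+C_R\frac{2(m+1)}{\e}N_A\Big],\\
Y_U&=-N_U\Big[C_G\Big(\frac{m^3+1}{m^2}N_U-\frac{(m+2)(m-1)}{m^3}\Big)\\
&\qquad\qquad+C_R\frac{2(m+1)(m^2-2m+2)}{m\e}N_U\Big]\\
&\quad+4(J+\e-\e^2)\Big[4(m+1)C_R-\frac{m^3+1}{m^2}C_G\Big].
\end{aligned}
\label{Yt}
\end{equation}

An incoming quark has $z=1$ and couples only to the $\hat e_l$ part of (\ref{source}), through $\gamma_l\gamma_{l'}=\delta_{ll'}+\gamma_{ll'}$. The one-loop splitting functions are thus $mC_R\,x\{1,\rho\}$ for $U$ and $2C_R\,x\{1,\rho\}$ for $A$, with $w=x$. By (\ref{mom}),
\begin{equation}
(M_U,M_A,M_T)=C_R\,\frac{\Gamma(1-\e)\Gamma(n-1)}{\Gamma(n+2-\e)}\,\big(mN_U,\ 2N_A,\ 0\big).
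\label{M}
\end{equation}

\subsection{The endpoint}

From now on $\e$ stands for $ba=\frac43\Nff a$, and $m=2-2\e$. The virtual graphs are proportional to $\delta(1-x)$ and are independent of the channel. So is the only non-integrable term of the real graphs, $x/\bar x$. With $S_l=\sum_{r=1}^nr^{-l}$, equation (\ref{master}) becomes
\begin{equation}
P^t_{gg}=B+r_tP^t_{gq}+a\Phi\left[4C_G\big(k_t(n)-S_1\big)+\frac{\e E\,Y_t}{J^2(J-2)}\right],
\label{all}
\end{equation}
with a single constant $B$ for all three channels.

We fix $B$ using two published results. First, the topological charge density needs no multiplicative renormalization. This implies $P^A_{gg}(n=1)=-\beta(a)/a$, where $\beta=da/d\ln\mu^2$ in four dimensions \cite{anom}. Second, the $\beta$-function is known at $O(1/\Nf)$. Integrating the exponent in eq.~(10) of \cite{Gbeta} gives $-\beta/a=-\e+a(C_Rf_R+C_Gf_G)$, with
\begin{equation}
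\begin{aligned}
f_R&=-2\int_0^\e du\,\frac{(3-2u)(1-2u)(1+u)}{(1-u)(2-u)}\,\Phi(u),\\
f_G&=\frac{11}{3}-\int_0^\e du\,\frac{20-43u+32u^2-14u^3+4u^4}{2(1-u)^2(2-u)}\,\Phi(u).
\end{aligned}
\end{equation}
At $n=1$ we have $r_A=0$ and $E=8/[m(m+2)]$, and the bracket in (\ref{all}) equals $-4\e C_G/m^2$. Hence
\begin{equation}
B=-\e+a(C_RB_R+C_GB_G),\qquad B_R=f_R,\qquad B_G=f_G+\frac{\e\,\Phi}{(1-\e)^2}.
\label{B}
\end{equation}

\section{Results}

Equations (\ref{Pgq}) and (\ref{all}), with (\ref{kt}), (\ref{Yt}), (\ref{M}) and (\ref{B}), give the gluon row of the mixing matrix at $O(1/\Nf)$ in every channel. For gluon transversity, at all loops and all even $n\geq2$,
\begin{equation}
\gamma^T_{gg}=\e+a\left[C_G\big(4\Phi S_1-B_G\big)-C_RB_R-\frac{\e\,(C_GX_G+C_RX_R)}{(n-1)(n+2)}\right],
\label{main}
\end{equation}
up to $O(1/\Nf^2)$, where
\begin{equation}
\begin{aligned}
X_G&=\Phi\left[\frac{2}{(1-\e)^2}+\frac{1}{4(1-\e)^4}+E\left(1-\frac{1}{4(1-\e)^2}-\frac{\e}{4(1-\e)^3J}\right)\right],\\
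X_R&=-\frac{2(3-2\e)}{1-\e}\,\Phi E .
\end{aligned}
\end{equation}
The $l$-loop coefficient $d_{l1}$ is $(4/3)^{l-1}$ times the coefficient of $\e^{l-1}$ in the bracket of (\ref{main}). To expand it, write $\eta=1/J$ and $E=1+\sum_kE_k\e^k$, with
\begin{gather*}
E_1=2S_1-\eta,\qquad E_2=2S_1^2-2\eta S_1+\eta+\eta^2,\\
E_3=\tfrac43S_1^3+\tfrac23S_3-2\eta S_1^2+2(\eta+\eta^2)S_1-2\eta^2-\eta^3 .
\end{gather*}
The terms needed through five loops are
\begin{align*}
\Phi&=1-\tfrac53\e-\tfrac13\e^2+\big(2\zeta_3-\tfrac13\big)\e^3+\big(3\zeta_4-\tfrac{10}{3}\zeta_3-\tfrac13\big)\e^4,\\
B_G&=\tfrac{11}{3}-4\e+\tfrac{29}{8}\e^2+\tfrac{5}{72}\e^3-\big(\tfrac{155}{192}+\tfrac12\zeta_3\big)\e^4,\\
B_R&=-3\e+\tfrac{11}{4}\e^2+\tfrac{77}{36}\e^3-\big(\tfrac{107}{96}+\tfrac32\zeta_3\big)\e^4,\\
X_G&=3+\big(\tfrac32S_1-\tfrac12-\eta\big)\e
+\big(\tfrac32S_1^2-\tfrac72S_1-\tfrac34+\eta(\tfrac{13}{6}-2S_1)+\eta^2\big)\e^2\\
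&\quad+\big(S_1^3+\tfrac12S_3-\tfrac72S_1^2-\tfrac13S_1-\tfrac{41}{12}+6\zeta_3\\
&\qquad\quad-\eta(2S_1^2-\tfrac{13}{3}S_1+\tfrac74)+\eta^2(2S_1-\tfrac{19}{6})-\eta^3\big)\e^3,\\
X_R&=-6+(8-12S_1+6\eta)\e
+\big(\tfrac{10}{3}+16S_1-12S_1^2+\eta(12S_1-14)-6\eta^2\big)\e^2\\
&\quad+\big(4-12\zeta_3+\tfrac{20}{3}S_1+16S_1^2-8S_1^3-4S_3\\
&\qquad\quad+\eta(12S_1^2-28S_1+\tfrac{14}{3})+\eta^2(20-12S_1)+6\eta^3\big)\e^3 .
\end{align*}
In particular the $3$-loop coefficient is
\begin{equation}
d^T_{31}=-C_G\left[\frac{64}{27}S_1+\frac{58}{9}+\frac{8(3S_1-1-2\eta)}{9(n-1)(n+2)}\right]
-C_R\left[\frac{44}{9}-\frac{32(6S_1-4-3\eta)}{9(n-1)(n+2)}\right].
\end{equation}
Low moments at three and four loops are listed in Table 1.

\begin{table}[t]
\caption{Numerical values of the gluon transversity coefficients.}
\begin{center}
\begin{tabular}{|r||r|r||r|r|}
\hline
$n$&$d_{31}$: $C_2(R)$&$d_{31}$: $C_2(G)$&$d_{41}$: $C_2(R)$&$d_{41}$: $C_2(G)$\\
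\hline
2&$-0.8889$&$-10.7037$&$-5.5638$&$30.9079$\\
4&$-3.2395$&$-11.6370$&$-3.1102$&$40.9542$\\
6&$-3.9441$&$-12.3919$&$-3.3435$&$47.9617$\\
8&$-4.2659$&$-12.9773$&$-3.6625$&$53.1718$\\
10&$-4.4429$&$-13.4511$&$-3.9164$&$57.3027$\\
\hline
\end{tabular}
\end{center}
\end{table}

The Mellin transform can be inverted to all orders. The quantities $E/J$ and $E/[J(J-2)]$ are the moments of
\[
\phi_1(x)=\frac{\Gamma(1-\e)\,x^\e(1-x)^{1-2\e}}{\Gamma(1+\e)\Gamma(2-2\e)},\qquad
\phi_2(x)=\int_x^1dy\,\frac{y^3-x^3}{3xy^3}\,\phi_1(y).
\]
The splitting function is therefore
\begin{multline}
P^T_{gg}(x)=B\,\delta(1-x)+4aC_G\Phi\left(\frac1{[1-x]_+}-1\right)
-2aC_R\,\e\Phi\,\frac{3-2\e}{1-\e}\,(\phi_1+2\phi_2)\\
+aC_G\,\e\Phi\left[\frac{8(1-\e)^2+1}{4(1-\e)^4}\,p(x)+\Big(1-\frac1{4(1-\e)^2}\Big)(\phi_1+2\phi_2)-\frac{\e\,\phi_2}{4(1-\e)^3}\right],
\end{multline}
with $p(x)=(1-x^3)/3x$. Its $3$-loop term is $\frac{16}{9}\Nff^2a^3$ times
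\begin{multline}
C_G\left[\frac{29}{8}\delta(1-x)-\frac{4}{3[1-x]_+}+\frac43+\frac{p(x)}{2}\big(1-3\ln(1-x)\big)-\frac{x^2}{2}\ln x\right]\\
+C_R\left[\frac{11}{4}\delta(1-x)+p(x)\big(12\ln(1-x)-1\big)+1-x+4x^2\ln x\right].
\end{multline}

In the helicity channel let $\Psi=\Phi\prod_{k=1}^{n+1}(1-\e/k)^{-1}$. For all odd $n$,
\begin{equation}
\begin{aligned}
\gamma^A_{gq}&=-2aC_R\,\frac{n+2}{J}\,\frac{d(\e\Psi)}{d\e},\\
\gamma^A_{gg}\Big|_{C_R}&=-aC_R\left[B_R+\frac{J-2}{J^2}\Big(6\,\frac{d(\e\Psi)}{d\e}-2(3-2\e)\Phi E\Big)\right].
\end{aligned}
\end{equation}
The $C_G$ part of $\gamma^A_{gg}$ follows from (\ref{all}). Passing from Larin's scheme to that of \cite{MVV} multiplies the quark operator by $1+O(1/\Nf)$, which leaves these terms unchanged. At four loops,
\begin{align*}
b^A_{41}&=-\frac{512(n+2)}{27J}\,C_R\Psi_3,\\
d^A_{41}\Big|_{C_R}&=-\frac{64}{27}C_R\Big[\frac{77}{36}+\frac{J-2}{J^2}\Big(24\Psi_3-6E_3+14E_2-\frac{14}{3}E_1+\frac23-12\zeta_3\Big)\Big],
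\end{align*}
where $\Psi_3=S_{1,1,1}(n+1)-\frac53S_{1,1}(n+1)-\frac13S_1(n+1)-\frac13+2\zeta_3$ in the usual notation for nested harmonic sums.

The three channels share the amplitudes (\ref{amps}) and (\ref{V}), so results known in one channel test the others. We have made the following comparisons.

\begin{itemize}
\item For transversity, (\ref{main}) gives
\[
d^T_{21}=C_G\Big[\frac{16}{3}-\frac{80}{9}S_1-\frac{4}{J-2}\Big]+C_R\,\frac{4J}{J-2}.
\]
This agrees with the $2$-loop result \cite{Vog}. It is twice the $T_FN_f$ part of eq.~(K.15) of \cite{BR}, owing to the normalization used there.

\item For helicity, $-(P_{gg}^A-r_AP^A_{gq}+\beta/a)$ coincides with the eigenvalue in eq.~(10) of \cite{BG2} for all $n$ and $\e$, including its constant term. That direct calculation thus confirms (\ref{B}) independently. Also $P^A_{gq}(1)=C_R(3a-\frac43\Nff a^2-\frac{52}{3}\Nff^2a^3+\dots)$, in agreement with \cite{MVV}.

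\item For the trace, the $3$-loop eigenvalue has $(C_R,C_G)$ coefficients $(-11.17695,-17.41564)$ at $n=2$ and $(-6.19864,-12.47508)$ at $n=4$. These match Table 1 of \cite{G98}.

\item At four loops, with $n=2$ and $T(R)=\frac12$, the $\Nf^3$ terms are
\begin{align*}
\gamma^U_{gq}&:\ C_R\big(2.81664-\tfrac{512}{81}\zeta_3\big),\\
\gamma^U_{gg}&:\ C_R\big(3.99817-\tfrac{128}{27}\zeta_3\big)-C_G\big(1.54778-\tfrac{176}{81}\zeta_3\big).
\end{align*}
They agree with eqs.~(3.13) and (3.14) of \cite{Davies}, which tests the separation of the eigenvalue into its two entries.
\end{itemize}

\section{Discussion}

With (\ref{main}), all three twist-$2$ gluon operators have known dimensions at $O(1/\Nf)$. The transversity series converges for $\frac43\Nff|a|<1$, since its nearest singularity is at $\e=1$, corresponding to $d=2$. Its splitting function has no $1/x$ term at one loop, but acquires one from the quark loops.

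Our results concern only the highest power of $\Nf$ at each loop order, which need not dominate for physical $\Nf$. They supply exact parts of, and checks on, future complete calculations of the $3$-loop transversity and $4$-loop helicity dimensions. We have not computed the $O(1/\Nf)$ correction to the helicity entry $\gamma_{qg}$. Beyond that, transversity is a natural first case for the gluon operators at $O(1/\Nf^2)$, because it does not mix with quarks.

\end{document}
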